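# Finsler Spinoptics on its Maximal Domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duval obtained the equations of spinning light rays in a three-dimensional Finsler manifold from the kernel of a closed 2-form, after discarding the zeros of two functions of the curvature. We determine this kernel at every point, in every dimension $n\geq3$, and for every Euclidean coadjoint orbit of nonzero color. Where it is a line, it is spanned by an explicit volume-preserving vector field, smooth on the whole evolution space. For a generic Finsler structure the remaining points form a set of codimension three, and the characteristic direction extends continuously to none of them. We also find the exact condition for spin to leave the geodesic spray unchanged, and construct a medium of nonconstant flag curvature which satisfies it.

**Keywords:** Finsler structures, geometrical spinoptics, singularities of closed 2-forms

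**Mathematics Subject Classification:** 78A05, 70G45, 53B40, 58A10

## 1 Introduction

Fermat's Principle identifies light rays with the geodesics of a metric, which is Riemannian in an isotropic medium and Finslerian in an anisotropic one. This description ignores polarization. Circularly polarized beams are in fact shifted sideways in an inhomogeneous medium. This is the *optical Hall effect*; see [OMN], and [COS] for a recent mathematical treatment.

Duval, Horváth and Horváthy [DHH] accounted for the effect by coupling Souriau's spinning coadjoint orbits of the Euclidean group [Sou] to a Riemannian metric, following the minimal coupling of [Kun, Ste]. Duval extended the theory to Finsler 3-manifolds [Duv], and later to elliptic polarization in Riemannian 3-manifolds [Duv2].

The main theorem of [Duv] concerns the 2-form
$$\sigma=d(p\,\omega^3+s\,\hat\omega_{12})$$
on the indicatrix bundle $SM$. Here $p$ is the color, $s$ the spin, $\omega^3$ the Hilbert form, and $\hat\omega$ the Cartan connection. The theorem computes $\ker\sigma$, and shows that $\sigma$ has rank 4, outside the zero sets of two functions $\Delta$ and $\Sigma$. These two sets are discarded as singular. We know of no later improvement of this result.

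One would like the rank to be maximal everywhere. This is false, and the purpose of this article is to establish the optimal substitute. For all $n\geq3$ and all spinning orbits of nonzero color, we prove the following.

1. For every Finsler structure, a vector field $X$, polynomial in the curvature, vanishes exactly where the rank of $\sigma$ is not maximal, and spans $\ker\sigma$ elsewhere (Theorem 3.1). In dimension three, neither $\Delta=0$ nor $\Sigma=0$ is by itself a singularity.
2. For a generic Finsler structure, the zero set of $X$ is empty or has codimension three, and $\ker\sigma$ has no limit at any of its points. On every manifold, such singularities occur for a nonempty open set of Finsler structures (Theorem 4.4). Thus neither the domain nor the codimension can be improved.

We also determine when the foliation really departs from the geodesic spray. For Riemannian 3-manifolds it does so unless the curvature is constant. The Finslerian analogue of this statement turns out to be false (Theorem 5.2).

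Two ideas are borrowed. Passing to the top power of a 2-form is classical, and is familiar from Berry phase corrections to the Liouville measure [DHHMS, ST]. Codimension three is the value predicted by Martinet's study of generic differential forms [Mar]. That theory does not apply directly, because the forms of spinoptics depend on a single function and satisfy algebraic constraints. Section 4 deals with this difficulty.

Section 2 collects the Finsler geometry we need. Section 3 gives the equations of motion, and Section 4 studies their singular set. Section 5 treats the deviation from the geodesics, and Section 6 lists some remaining questions.

## 2 Finsler structures: a reminder

We follow the conventions of [BCS, Duv]. Throughout, $(M,F)$ is a connected, oriented Finsler manifold of dimension $n=m+1\geq3$. Lower case indices run from $1$ to $n$, and capital indices from $1$ to $m$. Repeated indices are summed.

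### 2.1 The Chern connection

Put $L=\frac12F^2$, $g_{ij}=L_{y^iy^j}$, $C_{ijk}=\frac12L_{y^iy^jy^k}$, and $u=y/F$. The Cartan tensor $A=FC$ is symmetric, and $A(u,\cdot,\cdot)=0$. With $\partial_k=\partial/\partial x^k$, the Chern connection is given by
$$
\begin{aligned}
\gamma_{ijk}&=\tfrac12(\partial_kg_{ij}+\partial_jg_{ik}-\partial_ig_{jk}),\\
N^i_j&=\gamma^i_{jk}y^k-C^i_{jk}\gamma^k_{rs}y^ry^s,\\
\Gamma_{ijk}&=\gamma_{ijk}-C_{ijl}N^l_k-C_{ikl}N^l_j+C_{jkl}N^l_i .
\end{aligned}\tag{2.1}
$$
Writing $\delta_k=\partial_k-N^l_k\,\partial/\partial y^l$, its curvature tensors are
$$
R_j{}^i{}_{kl}=\delta_k\Gamma^i_{jl}-\delta_l\Gamma^i_{jk}+\Gamma^i_{rk}\Gamma^r_{jl}-\Gamma^i_{rl}\Gamma^r_{jk},
\qquad
P_j{}^i{}_{kl}=-F\,\frac{\partial\Gamma^i_{jk}}{\partial y^l}.\tag{2.2}
$$
They depend only on the 4-jet of $L$.

### 2.2 The Cartan connection

Let $SM=F^{-1}(1)$, and let $\mathrm{SO}_m(SM)$ be the bundle of positive $g$-orthonormal frames $(e_a)$ with $e_n=u$. Denote the dual frame by $(\omega^a)$, and put
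$$\alpha=\omega^n,\qquad\theta^A=\omega^A,\qquad \eta^A=\omega^A_i\,(dy^i+N^i_jdx^j)/F .$$
This is a coframe of $SM$, with dual frame $(\hat e_n,\hat e_A,\hat e_{\bar A})$. The geodesic spray is $\hat e_n$, and a dot on a tensor denotes covariant differentiation along it.

The Cartan connection $\hat\omega_{ab}=\omega_{ab}+A_{abC}\eta^C$ is skew-symmetric, and $\hat\omega_{nA}=\eta^A$. Its curvature is
$$
\hat\Omega_{ab}=\tfrac12\hat R_{abcd}\,\omega^c\wedge\omega^d+\hat P_{abcD}\,\omega^c\wedge\eta^D+A_{aEC}A_{bED}\,\eta^C\wedge\eta^D.\tag{2.3}
$$
Here $\hat R$ and $\hat P$ are the parts of $R$ and $P$ skew in the first two indices. One has $\hat P_{abnD}=0$ and $\hat P_{nABD}=-\dot A_{ABD}$.

The last term of (2.3) is found on a fiber, where $\hat\omega_j{}^i=C^i_{jk}dy^k$, from the total symmetry of $\partial C_{ijk}/\partial y^l$. It is printed with the opposite sign in [Duv]. In comparing results, we take the tensor $\hat Q$ of that paper to be the actual vertical part of $\hat\Omega$.

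The forms $\hat\omega_{AB}$ define a metric connection $D$ on the bundle $u^\perp$, with curvature
$$\Theta_{AB}=d\hat\omega_{AB}-\hat\omega_{AC}\wedge\hat\omega_{CB}=\hat\Omega_{AB}-\eta^A\wedge\eta^B .$$
Let $R_{AB}=\hat R_{nABn}$ be the symmetric flag curvature tensor, and put $R_{ABC}=\hat R_{nABC}$. The structure equations read
$$
\begin{aligned}
d\alpha&=\eta^A\wedge\theta^A,\\
D\theta^A&=\alpha\wedge\eta^A-A_{ABC}\,\theta^B\wedge\eta^C,\\
D\eta^A&=R_{AB}\,\theta^B\wedge\alpha+\tfrac12R_{ABC}\,\theta^B\wedge\theta^C-\dot A_{ABC}\,\theta^B\wedge\eta^C .
\end{aligned}\tag{2.4}
$$
In particular, $D$ restricts on each indicatrix to the Levi-Civita connection of the metric $\sum(\eta^A)^2$. We denote this vertical derivative by a semicolon.

**Lemma 2.1.** *One has*
$$3\hat R_{ABCn}=R_{CB;A}-R_{CA;B}+2A_{CAE}R_{EB}-2A_{CBE}R_{EA}.\tag{2.5}$$
*If the flag curvature vanishes identically, then $\ddot A=0$.*

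*Proof.* Put $r_{ABC}=\hat R_{BACn}$. The terms in $\alpha\wedge\theta\wedge\theta$ of $D^2\theta^A=\Theta_{BA}\wedge\theta^B$, and the terms in $\alpha\wedge\eta\wedge\theta$ of $D^2\eta^A=\Theta_{BA}\wedge\eta^B$, give
$$
\begin{aligned}
r_{ABC}-r_{ACB}&=-R_{ABC}+A_{ABE}R_{EC}-A_{ACE}R_{EB},\\
r_{ABC}&=R_{AC;B}+R_{AE}A_{EBC}+R_{ABC}+\ddot A_{ABC}.
\end{aligned}
$$
Skew-symmetrize the second identity in $B,C$ and eliminate $R_{ABC}$. The result is
$$3(r_{ABC}-r_{ACB})=H_{ABC}:=R_{AC;B}-R_{AB;C}+2A_{ABE}R_{EC}-2A_{ACE}R_{EB}.$$
The tensor $H$ is skew in $B,C$ and has zero cyclic sum. Hence the unique solution skew in $A,B$ is $3r_{ABC}=-H_{CAB}$, which is (2.5). If $R_{AB}=0$, we obtain in turn $r_{ABC}=0$, $R_{ABC}=0$, and $\ddot A=0$. ∎

## 3 Geometrical spinoptics in arbitrary dimension

### 3.1 Minimal coupling

Consider a coadjoint orbit of $\mathrm{SE}(n)$ with nonzero linear momentum. After a rotation and a translation, it passes through a point $(S,p\,e_n)$ with $p>0$ and $S\in\mathfrak{so}(m)$. The prescription of [Duv] attaches to it the 1-form
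$$\varpi=p\,\alpha+\tfrac12S^{AB}\hat\omega_{AB}$$
on $\mathrm{SO}_m(SM)$.

Let $G_S\subset\mathrm{SO}(m)$ be the stabilizer of $S$. The form $\varpi$ is $G_S$-invariant and constant on fundamental vector fields. Therefore $d\varpi$ descends to a closed 2-form $\sigma$ on the *evolution space*
$$\mathcal V=\mathrm{SO}_m(SM)/G_S .$$
This is a bundle over $SM$ whose fiber $\mathcal O=\mathrm{SO}(m)/G_S$ has even dimension $2d$. For $n=3$ we have $\mathcal V=SM$.

The connection $D$ splits $T\mathcal V$ into $T(SM)\oplus T\mathcal O$, and accordingly $\sigma=\tau+\kappa$. The form $\kappa=\frac12S^{AB}\hat\omega_{AC}\wedge\hat\omega_{CB}$ is the canonical symplectic form of $\mathcal O$. The form $\tau=p\,d\alpha+\frac12S^{AB}\Theta_{AB}$ is
$$
\tau=\tfrac12\mathsf K_{CD}\,\eta^C\wedge\eta^D+\mathsf M_{CD}\,\eta^C\wedge\theta^D+\tfrac12\mathsf R_{CD}\,\theta^C\wedge\theta^D+\mathsf r_C\,\theta^C\wedge\alpha,\tag{3.1}
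$$
where, by (2.3),
$$
\begin{aligned}
\mathsf K_{CD}&=-S^{CD}+S^{AB}A_{AEC}A_{BED},&\qquad \mathsf R_{CD}&=\tfrac12S^{AB}R_{ABCD},\\
\mathsf M_{CD}&=p\,\delta_{CD}-\tfrac12S^{AB}P_{ABDC},&\mathsf r_C&=\tfrac12S^{AB}R_{ABCn}.
\end{aligned}\tag{3.2}
$$

### 3.2 The laws of spinoptics on the whole evolution space

Introduce the skew matrix
$$\mathsf B=\begin{pmatrix}\mathsf K&\mathsf M\\-\mathsf M^T&\mathsf R\end{pmatrix}.$$
Let $\Pi$ be its Pfaffian, with the sign fixed by $\alpha\wedge\tau^m=\Pi\,\alpha\wedge(d\alpha)^m$. It is a monic polynomial of degree $m$ in $p$. Let $\mathsf B^\sharp$ be the Pfaffian adjugate, that is, the matrix polynomial in the entries of $\mathsf B$ which equals $\Pi\,\mathsf B^{-1}$ when $\Pi\neq0$.

We write $(v,\xi,t)$ for the $D$-horizontal lift to $\mathcal V$ of $v^A\hat e_{\bar A}+\xi^A\hat e_A+t\,\hat e_n$. We also put
$$\mathrm{Vol}=\frac{1}{m!\,d!}\;\alpha\wedge(d\alpha)^m\wedge\kappa^d .$$

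**Theorem 3.1.** *At every point of $\mathcal V$, the kernel of $\sigma$ consists of the vectors $(v,\xi,t)$ such that*
$$\mathsf Kv+\mathsf M\xi=0,\qquad\mathsf M^Tv-\mathsf R\xi=t\,\mathsf r,\qquad\mathsf r\cdot\xi=0.\tag{3.3}$$
*The formulas*
$$\begin{pmatrix}v\\ \xi\end{pmatrix}=-\mathsf B^\sharp\begin{pmatrix}0\\ \mathsf r\end{pmatrix},\qquad t=\Pi\tag{3.4}$$
*define a smooth vector field $X$ on all of $\mathcal V$, which preserves $\mathrm{Vol}$. Let $Z$ be its zero set. Then $\ker\sigma=\mathbb RX$ outside $Z$, and $\dim\ker\sigma\geq3$ on $Z$.*

*Proof.* Since $\kappa$ is nondegenerate on $T\mathcal O$, the kernel of $\sigma$ is the horizontal lift of that of $\tau$. Contracting (3.1) gives (3.3).

Define a vector field $X'$ by
$$i_{X'}\mathrm{Vol}=\frac{\sigma^{m+d}}{(m+d)!}=\frac{\tau^m\wedge\kappa^d}{m!\,d!}.$$
It is horizontal, and its components are universal polynomials in $\mathsf B$ and $\mathsf r$. It preserves $\mathrm{Vol}$ because $\sigma$ is closed. As $\dim\mathcal V=2(m+d)+1$, the normal form of a skew bilinear form shows that $X'$ vanishes exactly where $\dim\ker\sigma\geq3$, and spans $\ker\sigma$ elsewhere.

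Multiplying the defining identity by $\alpha$ gives $\alpha(X')=\Pi$. When $\Pi\neq0$, the first two equations (3.3) then force $X'=X$. This is an identity between polynomials in $\mathsf B$ and $\mathsf r$, so it also holds when $\Pi=0$. ∎

We call $Z$ the *singular set*.

**Corollary 3.2.** *Fix any Finsler structure and any $S$.*

1. *Above a compact subset of $M$, the set $Z$ is empty for large $p$.*
2. *The set $Z$ has measure zero for all but countably many $p$.*
3. *If $M$ is compact, almost every point of $\mathcal V\setminus Z$ lies on a recurrent ray. In particular, almost no ray tends to $Z$.*

*Proof.* We have $Z\subset\Pi^{-1}(0)$, and $\Pi$ is monic in $p$. This gives (1). It also shows that a point is singular for at most $m$ colors. So, within a compact set, the volumes of the singular sets of all colors have a finite sum, which gives (2). Assertion (3) is Poincaré's recurrence theorem for the flow of $X$. ∎

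### 3.3 The three-dimensional case

Let $n=3$ and $S=sJ$, where $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ and $s\neq0$. Then $\mathsf R=sR_{1212}J$ and $\mathsf K=-\Delta J$, with
$$\Delta=s\,K_{\rm ind},\qquad K_{\rm ind}=1+A_{12E}A_{12E}-A_{11E}A_{22E}.$$
On an indicatrix, $d\hat\omega_{12}=-K_{\rm ind}\,\eta^1\wedge\eta^2$. Thus $K_{\rm ind}$ is its Gauss curvature.

**Corollary 3.3.** *On all of $SM$ one has*
$$X=(\det\mathsf M+s\Delta R_{1212})\,\hat e_3+\Delta\,(J\mathsf r)^A\hat e_A+(J^{-1}\mathsf MJ\mathsf r)^A\hat e_{\bar A}.\tag{3.5}$$
*The form $\sigma$ fails to have rank 4 exactly at the points where*

- (I) *$\mathsf r=0$ and $\det\mathsf M+s\Delta R_{1212}=0$, or*
- (II) *$K_{\rm ind}=0$ and the $2\times3$ matrix $(\mathsf M^T\ \ \mathsf r)$ has rank at most one.*

*Proof.* Squaring (3.1) gives $\Pi=\det\mathsf M+s\Delta R_{1212}$. The identity $\mathsf M^TJ\mathsf M=(\det\mathsf M)J$ shows that (3.5) solves (3.3). Hence it equals $X$ when $\Pi\ne0$, and always by polynomiality.

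If $\mathsf r=0$, then $X=0$ means $\Pi=0$. If $\mathsf r\neq0$, it means that $\Delta=0$ and that the rows of $\mathsf M$ are multiples of $\mathsf r$. ∎

The function $\Delta$ is that of [Duv], and $\Pi=\Delta\Sigma$. Dividing (3.5) by $\Delta\Sigma$ recovers the foliation found there. Each of (I) and (II) imposes three conditions, whereas each discarded set was defined by one.

**Remark 3.4.** Where $\Sigma=0$ and $\Delta\,\mathsf r\neq0$, the ray is regular, and its velocity is merely orthogonal to $u$.

The equation $\Delta=0$ can hold even in a homogeneous medium. Add to $\frac12|y|^2$ the function $\frac13c_{ABC}y^Ay^By^C/y^3$, cut off in a cone of small aperture $\varepsilon$ about $e_3$. The perturbation is $O(\varepsilon)$ in $C^2$, so we obtain a Minkowski norm with $A=c$ at $e_3$. The choice $c_{111}=2$, $c_{122}=1$, $c_{112}=c_{222}=0$ gives $\Delta=0$ there. Yet $X=p^2\hat e_3$ everywhere.

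**Corollary 3.5.** *In a Riemannian 3-manifold with Einstein tensor $\mathrm{Ein}$, the rays are the solutions of*
$$\dot x=p^2u+s^2\,\mathrm{Ein}(u),\qquad\nabla_{\dot x}u=ps\;u\times\mathrm{Ein}(u).$$
*A point $(x,u)$ is singular if and only if $\mathrm{Ein}(u)=-(p/s)^2u$. Given $p_0\geq0$, the form $\sigma$ has rank 4 everywhere for all $p>p_0$ if and only if all sectional curvatures are at most $(p_0/s)^2$.*

*Proof.* In (3.5), put $\Delta=s$ and $\mathsf M=p$, and use
$$\mathrm{Ein}(u)=R_{1223}\,e_1+R_{1231}\,e_2+R_{1212}\,u .$$
The sectional curvature of $u^\perp$ is $-\mathrm{Ein}(u,u)$. Its maximum at a point is therefore the largest eigenvalue of $-\mathrm{Ein}$. ∎

These are the equations of [DHH], with the denominator cleared.

**Remark 3.6.** In a Riemannian $n$-manifold of constant curvature $k$, the system (3.3) reduces to $p\xi=Sv$ and $(p^2+kS^2)v=0$. Let $\pm is_j$ be the eigenvalues of $S$. Then $Z=\mathcal V$ if $p^2=ks_j^2$ for some $j$, and $Z$ is empty otherwise. So no positive lower bound on the codimension of $Z$ holds for all Finsler structures.

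## 4 The singular set of a generic Finsler structure

In this section $M$, $p>0$ and $S\neq0$ are fixed, and $F$ varies. In a local frame, $\tau$ is a function with values in $\Lambda^2\mathbb E^*$, where $\mathbb E=\mathbb R^m\oplus\mathbb R^m\oplus\mathbb R$ is the space of triples $(v,\xi,t)$. A form on $\mathbb E$ is called *horizontal* if it involves only $\theta^A$ and $\alpha$. A 2-form is called *singular* if its kernel has dimension at least three.

### 4.1 Transverse singular points

Consider a smooth map $\tau$ from a manifold to $\Lambda^2\mathbb E^*$. We call a point *transverse* if the kernel $W$ of $\tau$ there has dimension three, and if $d\tau$, followed by restriction to $W$, maps onto $\Lambda^2W^*$.

Choose a complement $W'$ of $W$. At nearby points, the $\tau$-orthogonal of $W'$ is a 3-space close to $W$, which we identify with $W$ by projection. The restriction of $\tau$ to it is a form $\Phi\in\Lambda^2W^*$ with the same kernel as $\tau$. At the given point, $\Phi=0$ and $d\Phi=(d\tau)|_W$, so $\Phi$ is a submersion. This has three consequences.

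- (T1) Near a transverse point, the singular set $\Phi^{-1}(0)$ is a submanifold of codimension three.
- (T2) Transverse points persist under $C^1$-small perturbations of $\tau$.
- (T3) Every line of $W$ is a limit of kernels at nonsingular points. Indeed, every line is the kernel of arbitrarily small nonzero elements of $\Lambda^2W^*$.

### 4.2 Varying the metric

Fix a point of $SM$ and a frame there. As $\Gamma$ is symmetric, there are coordinates centered at the base point in which $\partial_a=e_a$ and $\Gamma^i_{jk}(0,e_n)=0$. Then $N$, $\partial_kg_{ij}$ and $\gamma$ also vanish at $(0,e_n)$.

We use $x$ and $z^A=y^A/y^n$ as coordinates on $SM$, and consider the perturbations
$$L\longmapsto L+(y^n)^2\,h(x,z).\tag{4.1}$$
Here $h$ is a homogeneous polynomial, multiplied by a fixed cutoff equal to $1$ near the origin. A local frame is carried to the new metric by the Gram–Schmidt process, starting from $u$.

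Let $\mathcal T\subset\Lambda^2\mathbb E^*$ be spanned by the horizontal 2-forms and by the forms $\mathsf E_{AB}\,\eta^A\wedge\theta^B$ with $\mathsf E$ symmetric.

**Lemma 4.1.** *There is a linear map $\Lambda$ from homogeneous quartics to $\Lambda^2\mathbb E^*$ with the following properties.*

1. *If $h$ is quartic, then (4.1) adds $\Lambda(h)$ to $\tau$ at the origin, and leaves $\mathsf K$ unchanged there. Moreover, $\Lambda(h)=0$ if $h$ does not depend on $x$.*
2. *If $h$ is quintic, then $\tau$ is unchanged at the origin, and its derivative along a vector $q$ increases by $\Lambda(\partial_qh)$.*
3. *The image of $\Lambda$ contains $\mathcal T$.*

*Proof.* Write $O_k$ for terms vanishing to order $k$ at the origin, and $\delta$ for the change caused by (4.1). If $h$ has degree $k\geq4$, then $\delta g=O_{k-2}$, while $\delta C$ and $\delta\gamma$ are $O_{k-3}$.

Since $\gamma=O_1$, formulas (2.1) show that, modulo $O_{k-2}$, both $\delta N$ and $\delta\Gamma$ are linear combinations of the derivatives $h_{xzz}$ with constant coefficients. Since $N$ and $\Gamma$ are $O_1$, formulas (2.2) then show that, modulo $O_{k-3}$, both $\delta R$ and $\delta P$ are such combinations of first derivatives of the $h_{xzz}$. The changes of $\mathsf K$ and of the frame are $O_{k-3}$. This proves (1) and (2).

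For (3), let $\ell=\ell_ix^i$ be linear, and put $\hat\ell^B=\ell_AS^{AB}$. Symmetric tensors $c$ on $\mathbb R^m$ are extended by zero to $\mathbb R^n$.

First take $h=\frac13\ell\;c(z,z,z)$ with $\ell_n=0$. Then $\delta N=O_2$, and
$$\delta\Gamma_{ijk}=(\ell_kc_{ijC}+\ell_jc_{ikC}-\ell_ic_{jkC})\,z^C+O_2 .$$
Hence $\mathsf R$ and $\mathsf r$ are unchanged, and $\delta\mathsf M=c(\hat\ell,\cdot,\cdot)$. If $\hat\ell\neq0$, this is an arbitrary symmetric matrix.

Next take $h=\frac12\ell^2\,c(z,z)$, with $\ell$ arbitrary. Then $\delta N^i_j=\ell\,\ell_nc_{ij}+O_2$, and
$$\tfrac12S^{AB}\delta\Gamma_{BAk}=\ell\,\psi_k+O_2,\qquad\psi_k=\hat\ell^Bc_{Bk}-\ell_nS^{AB}A_{BkE}\,c_{EA}.$$
Hence $\Lambda(h)=(\ell_a\omega^a)\wedge(\psi_B\theta^B)$. The map $c\mapsto(\psi_B)$ is onto $\mathbb R^m$ when $\ell_n=0$ and $\hat\ell\neq0$. It is therefore onto for all $\ell$ in a nonempty open set. The resulting forms span all horizontal 2-forms. ∎

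### 4.3 Simplifying the kernel

The perturbations just found keep $\mathsf K$ and the skew part of $\mathsf M$ fixed. They nevertheless suffice to bring the kernel into one of two standard positions.

**Lemma 4.2.** *Let $\tau$ be a singular form of the shape (3.1).*

- (a) *If $\mathsf K\neq0$, then $\tau$ is a limit of forms in $\tau+\mathcal T$ whose kernel has dimension three and contains no nonzero vector $(v,0,0)$.*
- (b) *If $\mathsf K=0$, then $\tau$ is a limit of forms in $\tau+\mathcal T$ whose kernel has a basis*
$$X_0=(v_0,0,0),\qquad X_1=(v_1,\xi_1,0),\qquad X_2=(v_2,0,1),$$
*with $\xi_1\neq0$ and $S(v_0,v_2)\neq0$.*

*Proof.* (a) Let $W=\ker\tau$, and put
$$W_0=\{v:(v,0,0)\in W\}=\ker\mathsf K\cap\ker\mathsf M^T,\qquad U=\mathsf M^T(\ker\mathsf K).$$
Suppose $W_0\neq0$. As $\mathsf K$ has rank at least two, $\dim U\leq m-3$.

If $\mathsf M$ is replaced by $\mathsf M+\varepsilon\mathsf E+O(\varepsilon^2)$, with $\mathsf E$ symmetric and $\mathsf E(W_0)\not\subset U$, then the rank of $\mathsf M^T$ on $\ker\mathsf K$ increases for small $\varepsilon\neq0$. So $\dim W_0$ drops. We show that this can be done within $\tau+\mathcal T$, while keeping the form singular.

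If $\dim W\geq5$, choose $a\notin U$ not orthogonal to $W_0$, and add $\varepsilon\,(a\cdot\eta)\wedge(a\cdot\theta)$. Here $\mathsf E=aa^T$. The added form has rank two, so the sum is singular.

Now let $\dim W=3$. Any covectors $\psi_1,\psi_2$ vanishing on $W$ can be written $\psi_i=\tau(Y_i,\cdot)$. For arbitrary covectors $\phi_1,\phi_2$, the form
$$\tau+\varepsilon(\phi_1\wedge\psi_1+\phi_2\wedge\psi_2)+\varepsilon^2\,\tau(Y_1,Y_2)\,\phi_1\wedge\phi_2\tag{4.2}$$
is the pull-back of $\tau$ by $1+\varepsilon\sum Y_i\otimes\phi_i$. It is therefore singular.

The $\xi$-components of $W$ span a space of dimension at most two. Its orthogonal complement thus contains some $a\notin U$. Take $\psi_1=a\cdot\theta$, which vanishes on $W$.

- If $a$ is not orthogonal to $W_0$, take $\phi_1=a\cdot\eta$ and $\phi_2=\psi_2=0$. Again $\mathsf E=aa^T$.
- If $a$ is orthogonal to $W_0$, then $a\cdot\eta$ agrees on $W$ with a horizontal covector $\chi$. Choose $0\neq b\in W_0$, and take $\phi_1=b\cdot\eta$, $\phi_2=-b\cdot\theta$, $\psi_2=a\cdot\eta-\chi$. Then (4.2) lies in $\tau+\mathcal T$, with $\mathsf E=ab^T+ba^T$ and $\mathsf Eb=|b|^2a\notin U$.

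After finitely many arbitrarily small steps, $W_0=0$. If $\dim W\geq5$ at this stage, some decomposable horizontal 2-form is nonzero on $W$. Adding a small multiple of it lowers $\dim W$ by exactly two, and keeps $W_0=0$. Repeating this proves (a).

(b) There is $\xi_1\neq0$ with $\mathsf M\xi_1=0$ and $\mathsf r\cdot\xi_1=0$. Otherwise $(\mathsf M^T\ \ \mathsf r)$ would have rank $m$, and (3.3) would define a line.

Add to $\mathsf M$ a small generic multiple of the orthogonal projection onto $\xi_1^\perp$. Then $\ker\mathsf M=\mathbb R\xi_1$. Hence there are $v_0\neq0$ and $v_2$ with $\mathsf M^Tv_0=0$ and $\mathsf M^Tv_2=\mathsf r$.

Move $v_0$ and $v_2$ slightly so that $S(v_0,v_2)\neq0$. Restore the first equation by a small symmetric change of $\mathsf M$, and then the second by a small change of $\mathsf r$. The new $\mathsf M$ still has a one-dimensional kernel, whose generator we again call $\xi_1$. Since $\mathsf R\xi_1\perp\xi_1$, the equation $\mathsf M^Tv_1=\mathsf R\xi_1$ has a solution. By (3.3), the vectors $X_0,X_1,X_2$ form a basis of the kernel. ∎

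**Proposition 4.3.** *Any point of $Z$ can be made a transverse singular point by an arbitrarily $C^\infty$-small perturbation of $F$, supported in a fixed compact set.*

*Proof.* By Lemmas 4.1 and 4.2, a small quartic perturbation puts $W=\ker\tau$ in position (a) or (b). Let $\Lambda_W$ be $\Lambda$ followed by restriction to $W$, and let $I$ be its image. Let
$$T:\mathbb R^{2n-1}\to\Lambda^2W^*$$
be the derivative of $\tau$ in $(x,z)$, restricted to $W$. We must make $T$ surjective.

In case (a), the horizontal 2-forms restrict onto $\Lambda^2W^*$, so $I=\Lambda^2W^*$.

In case (b), any form of the shape (3.1) takes the value $\mathsf K(v_0,v_2)$ on $(X_0,X_2)$. Elements of $\mathcal T$ take arbitrary values on $(X_0,X_1)$ and $(X_1,X_2)$. Thus $I$ is the plane of forms vanishing on $(X_0,X_2)$, and $T$ modulo $I$ is $d\mathsf K(v_0,v_2)$.

Choose a quartic $h(z)$ with $\partial h/\partial z^1=\frac13A(z,z,z)$, where $A$ is the Cartan tensor at the origin. The perturbation $\varepsilon h$ leaves $\tau$ unchanged at the origin, and adds $\varepsilon A$ to $\partial A/\partial z^1$. By (3.2), it adds $2\varepsilon(\mathsf K+S)=2\varepsilon S$ to $\partial\mathsf K/\partial z^1$. Since $S(v_0,v_2)\neq0$, we may assume $d\mathsf K(v_0,v_2)\neq0$.

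In both cases $T$ is now surjective modulo $I$, and $T^{-1}(I)$ has dimension at least four. Fourth powers span the quartics. So there are linear functions $\lambda_i(x,z)$ such that the $\Lambda_W(\lambda_i^4)$ form a basis of $I$. Moving them slightly, we may assume them independent on $T^{-1}(I)$.

By Lemma 4.1, the quintic $\frac\varepsilon5\sum\lambda_i^5$ replaces $T$ by
$$T+\varepsilon\sum_i\lambda_i\otimes\Lambda_W(\lambda_i^4).$$
This map equals $T$ modulo $I$. For all but finitely many $\varepsilon$, it sends $T^{-1}(I)$ onto $I$, and is then surjective. ∎

### 4.4 Maximality of the domain

Let $PM$ be the bundle of oriented tangent directions. Division by a fixed Riemannian norm identifies the Finsler structures with an open subset of $C^\infty(PM)$. With the Whitney topology, this is a Baire space.

We use Thom's transversality theorem in the following form [Mic, §6]. *Given a smooth map from a second countable manifold to $J^4(PM,\mathbb R)$, the functions whose 4-jet is transverse to it form a residual set.*

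**Theorem 4.4.** *Let $n\geq3$, $p>0$ and $S\neq0$. For a residual set of Finsler structures on $M$, the following hold.*

1. *The singular set $Z$ is a countable union of submanifolds of codimension at least three.*
2. *Transverse points are dense in $Z$. Near each of them, $Z$ is a submanifold of codimension exactly three.*
3. *The line field $\ker\sigma$ of $\mathcal V\setminus Z$ has no limit at any point of $Z$.*

*Moreover, the Finsler structures having a transverse singular point form a nonempty open set.*

*Proof.* Let $\mathcal J\subset J^4(PM,\mathbb R)$ be the open set of jets with $F>0$ and $g$ positive definite. Let $\hat{\mathcal J}\to\mathcal J$ be the bundle of adapted frames modulo $G_S$. Each $F$ embeds its evolution space in $\hat{\mathcal J}$ as the full preimage of $j^4F(PM)$.

The set $Z$ is the trace of a fixed set $\mathcal Z\subset\hat{\mathcal J}$, defined by the vanishing of (3.4). By (2.1), (2.2) and (3.2), this set is semialgebraic in local jet coordinates of $L$.

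The proof of Proposition 4.3 is local on $PM$, so it applies to any germ. Together with (T1), it shows that $\mathcal Z$ is a submanifold of codimension three near each point of a dense subset of $\mathcal Z$. A semialgebraic set has a finite stratification by submanifolds, in which the strata of top dimension are relatively open [BCR]. Hence $\mathcal Z$ is a countable union of submanifolds $\mathcal Z_i$ of codimension at least three.

For a residual set of $F$, the jet $j^4F$ is transverse to all the projections $\mathcal Z_i\to\mathcal J$. Equivalently, $\mathcal V$ is transverse to all the $\mathcal Z_i$. This proves (1).

For $U$ in a countable base of open sets of $\hat{\mathcal J}$, let $\mathcal A_U$ be the set of Finsler structures having a transverse singular point in $U$. It is open by (T2), so its boundary is nowhere dense. The structures lying in none of these boundaries form a residual set.

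Let $F$ be one of them, and suppose that $Z$ meets $U$. By Proposition 4.3, $F$ lies in the closure of $\mathcal A_U$, hence in $\mathcal A_U$. With (T1), this proves (2).

By (2) and (T3), every neighborhood of a point of $Z$ contains a point at which two orthogonal lines, for an auxiliary metric, are limits of $\ker\sigma$. This proves (3).

The last set in the statement is open by (T2). To see that it is nonempty, choose a Riemannian metric on $M$ which has constant curvature $p^2/s_j^2$ on a small ball, for some $s_j\ne0$. It has singular points by Remark 3.6, and Proposition 4.3 applies. ∎

## 5 Deviation from the geodesic spray

### 5.1 The exact criterion

**Proposition 5.1.** *The horizontal lift of the geodesic spray belongs to $\ker\sigma$ exactly where the vector*
$$\mathsf r_C=\tfrac13S^{AB}\left(R_{CB;A}+2A_{CAE}R_{EB}\right)\tag{5.1}$$
*vanishes. Suppose that $S\neq0$, and that $F$ either has scalar flag curvature or is Riemannian of dimension three. Then $\mathsf r\equiv0$ if and only if the flag curvature is constant.*

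*Proof.* The first assertion follows from (3.3) and (2.5). If $R_{AB}=k\,\delta_{AB}$, then $\mathsf r_C=\frac13S^{AC}k_{;A}$. This vanishes in all frames if and only if $k$ depends only on $x$. By Schur's lemma for Finsler manifolds of dimension at least three [BCS, §3.10], $k$ is then constant.

In a Riemannian 3-manifold, Corollary 3.5 shows that $\mathsf r\equiv0$ exactly when every vector is an eigenvector of $\mathrm{Ein}$. This again means constant curvature. ∎

### 5.2 A curved medium without optical Hall effect

It is natural to expect the last assertion of Proposition 5.1 to hold for all Finsler structures. It does not.

**Theorem 5.2.** *There is a smooth reversible Finsler structure on a slab $\mathbb R^2\times(-\varepsilon,\varepsilon)$, of nonconstant flag curvature, whose geodesic spray lies in $\ker\sigma$ for every color and spin.*

*Proof.* **Step 1: stratified media.** We prescribe the unit sphere of the dual norm, and identify it with the indicatrix by the Legendre map. Write covectors as $\mathbf p=(q\cos\varphi,q\sin\varphi,\zeta)$, and put $w=q^2$. A prime denotes $\partial/\partial w$.

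The sphere will be a surface of revolution, symmetric under $\zeta\mapsto-\zeta$, whose upper half is a graph $\zeta=\zeta(x^3,w)$. Define $f$ by
$$\zeta'=-\frac{f\zeta}{2(1-wf)}.\tag{5.2}$$
With $\mathbf e=\cos\varphi\,\partial_1+\sin\varphi\,\partial_2$, we have $u=qf\,\mathbf e+\zeta^{-1}(1-wf)\,\partial_3$. The metric $d\mathbf p_i\,du^i$ of the indicatrix is
$$\frac{f+2wf'}{1-wf}\,dq^2+wf\,d\varphi^2 .$$
Let $\nu$ be the derivative of $\sqrt{wf}$ with respect to arc length along a meridian. It is positive near the pole, and
$$\nu^2=1-wf+w^2\Psi,\qquad\Psi=\frac{(1-wf)f'^2}{f(f+2wf')}.\tag{5.3}$$

Take $e_1$ in the meridian plane, and $e_2$ along $\mathbf e^\perp=\partial_\varphi\mathbf e$. The form $\hat\omega_{12}$ is invariant under the motions of $\mathbb R^2$, and odd under reflection in the meridian plane. On an indicatrix it is the Levi-Civita form. Hence
$$\hat\omega_{12}=\nu\,d\varphi+k\,\beta,\qquad\beta=-\sin\varphi\,dx^1+\cos\varphi\,dx^2,$$
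for some function $k(x^3,w)$.

The spray preserves $q$ and $\varphi$, so it is proportional to $Y=\partial_3-2q\zeta'\,\mathbf e$. We compute
$$i_Yd\hat\omega_{12}=(\partial_3\nu-2qk\zeta')\,d\varphi+(\partial_3k)\,\beta .$$
By (3.1), the left side is a nonzero multiple of $\mathsf r_A\theta^A$, so it has no term in $d\varphi$. Thus $2qk=\partial_3\nu/\zeta'$. It follows that $\mathsf r=0$ provided $\partial_3\nu/\zeta'$ *does not depend on* $x^3$.

**Step 2: regularity at the pole.** Start from the Minkowski norm whose dual unit sphere is $\zeta^2+w+w^2/8=1$. It is strongly convex. We mark its data with the index $0$. One finds
$$f_0=\frac{1+w/4}{1+w^2/8},\qquad f_0(0)=1,\qquad f_0'(0)=\tfrac14 .$$
For prescribed $\nu$, equation (5.3) is a differential equation for $f$ which is singular at $w=0$. The value $\frac14$ makes this singularity removable.

Indeed, put $f=f_0+w^2c$ and $\nu^2=\nu_0^2+w^4j$. Then $f'=f_0'+2wc+w^2c'$, and $\partial\Psi/\partial f'=\frac12$ at $w=0$. The terms in $w^3$ of (5.3) therefore cancel, and we obtain
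$$j=\tfrac12c'+G_0(c)+w\,G_1(w,c,c'),$$
with $G_0$ and $G_1$ analytic. By the implicit function theorem, this is equivalent near the origin to a regular equation
$$c'=G(w,c,j),\qquad G(w,0,0)=0,\qquad\partial G/\partial j>0.\tag{5.4}$$

**Step 3: construction.** Fix a small $w_1>0$, and a smooth nonzero function $\chi\geq0$ compactly supported in $(0,w_1)$. On $0\leq w\leq w_1$, we solve (5.2) and (5.4) together with
$$\partial_3j=\chi(w)\,\nu\,\zeta'.\tag{5.5}$$
The data are $(c,\zeta)=(0,\zeta_0)$ at $w=w_1$, and $j=0$ at $x^3=0$.

For $j$ near zero in $C^0[0,w_1]$, equations (5.4) and (5.2) determine $(c,\zeta)\in C^1[0,w_1]$, smoothly in $j$. So (5.5) is a smooth ordinary differential equation in the Banach space $C^0[0,w_1]$, and has a solution for small $|x^3|$.

This solution is smooth in $(x^3,w)$. Indeed, if $j$ is smooth in $x^3$ with values in $C^l$, then $(c,\zeta)$ is smooth with values in $C^{l+1}$. Substituting (5.2) in (5.5), and treating $w$ as a parameter, shows the same for $j$.

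To the right of the support of $\chi$ we have $j=0$, hence $\zeta=\zeta_0$. We extend by $\zeta_0$ for $w\geq w_1$, and by symmetry to the lower half. For small $|x^3|$, the surface is smooth and $C^2$-close to the original one. It therefore defines a reversible Finsler structure.

By (5.5), $\partial_3\nu/\zeta'=\frac12w^4\chi$. So $\mathsf r=0$ on the upper cap, including the pole by continuity. By reversibility, $\mathsf r=0$ on the lower cap. On the remaining zone the structure is Minkowskian, so $R$ and $\mathsf r$ vanish there.

**Step 4: the flag curvature is not constant.** If it were, it would vanish identically, since it vanishes on that zone.

At $x^3=0$, the function $\partial_3c$ solves the linearization of (5.4) and vanishes at $w_1$. The source term $(\partial G/\partial j)\,\chi\nu\zeta'$ is of one sign and is not identically zero. Hence $\partial_3f\neq0$ at $x^3=0$ for all small $w>0$. Follow a geodesic with such a value of $w$, to the left of the support of $\chi$. Along it, $w$ and $\nu=\nu_0<1$ are constant, while $f$ is not.

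The frame $(e_1,e_2)$ is parallel along this geodesic, since $\hat\omega_{12}(Y)=0$. The vector $\partial_\varphi u=qf\,\mathbf e^\perp$ has squared length $wf$. So $\mathbf e^\perp=a\,e_2$ with $a=f^{-1/2}$. Being an infinitesimal translation, $\mathbf e^\perp$ is a Jacobi field. Thus $a$ is an affine function of arc length. By Lemma 2.1, so is $A_{122}$.

Differentiating $g(\mathbf e^\perp,\mathbf e^\perp)=a^2$ along the meridian shows that $A_{122}$ is the derivative of $\log a$ with respect to meridian arc length. Hence $A_{122}^2=w\Psi/f$, and (5.3) becomes
$$(1-\nu^2)\,a^2+w\,A_{122}^2=w .$$
The point $(a,A_{122})$ thus moves affinely on a fixed ellipse, so it is constant. This contradicts the variation of $f$. ∎

## 6 Conclusion and outlook

The rays of Finsler spinoptics are the nonconstant orbits of one smooth volume-preserving vector field, in every dimension and for every spin. Its zeros are exactly the points where the rank of $\sigma$ drops. For a generic medium they form a set of codimension three, to no point of which the foliation extends.

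Some questions remain. The medium of Theorem 5.2 is not complete, and we do not know whether such a medium can be compact. Corollary 3.5 shows that the Riemannian 3-manifolds free of singularities for all colors are those of nonpositive curvature; it would be interesting to know whether the same property restricts the topology of a Finsler manifold. Finally, we have taken minimal coupling as the definition of the model, as in [Duv], and have not addressed its derivation from wave optics in anisotropic media.
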